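\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjectureA}{Conjecture A}
\newtheorem*{conjectureB}{Conjecture B}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Uniform Ext vanishing bounds for short local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohmler and Marczinzik conjectured that, for commutative local finite-dimensional algebras, a fixed finite number of Ext groups suffices in each of the two Tachikawa conjectures. We prove both of their conjectures for algebras with $\m^4=0$. We also prove them, with seven Ext groups, for algebras of any Loewy length whose length is at most $4e-28$, where $e$ is the embedding dimension. For a local self-injective algebra, not necessarily commutative, with $\m^4=0$ and $e\geq12$, we show that a non-projective module never has three consecutive vanishing self-extension groups. The number three is optimal.
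\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be a finite-dimensional algebra over a field $K$ and let $D=\Hom_K(-,K)$. All modules in this article are finitely generated. Tachikawa \cite{Ta} conjectured, first, that $A$ is self-injective as soon as $\Ext_A^i(D(A),A)=0$ for every $i\geq1$, and second, that over a self-injective algebra only the projective modules have no self-extensions in positive degrees. A counterexample to the second conjecture has recently been announced in \cite{O}; by the equivalences of Enomoto and Marczinzik \cite{EM}, it also refutes the first. These counterexamples are not commutative. In the commutative case both conjectures are instances of the Auslander--Reiten conjecture for local rings; see \cite{ADS,ABS,HL}.

For a local algebra with radical cube zero, one Ext group is enough. Asashiba \cite{As} proved this for the first conjecture and Hoshino \cite{H} for the second. Huneke, \c{S}ega and Vraciu \cite{HSV} showed that over a commutative Gorenstein ring with $\m^3=0$, the vanishing of a single self-extension group, in any positive degree, forces a module to be free. Algebras with radical cube zero that are not local are treated in \cite{ZZ}.

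B\"ohmler and Marczinzik \cite{BM} showed that one Ext group is no longer enough when $\m^4=0$. They found a commutative non-Gorenstein algebra with Hilbert function $(1,18,27,2)$ and $\Ext^1_R(D(R),R)=0$. They also found a commutative Gorenstein algebra with Hilbert function $(1,14,14,1)$ and a non-free module $M$ with $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$. They then proposed the following two conjectures.

\begin{conjectureA}
There is an integer $n$ such that every commutative local finite-dimensional algebra $R$ with $\Ext_R^i(D(R),R)=0$ for $1\leq i\leq n$ is Gorenstein.
\end{conjectureA}

\begin{conjectureB}
There is an integer $n$ such that, over any commutative local finite-dimensional Gorenstein algebra $R$, every module $M$ with $\Ext_R^i(M,M)=0$ for $1\leq i\leq n$ is free.
\end{conjectureB}

Throughout, $R$ is a finite-dimensional local $K$-algebra with radical $\m$ and $R/\m=K$. For commutative algebras the last condition costs nothing, since $K$ can be replaced by a coefficient field. Dimensions of vector spaces are taken over $K$, and we put
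\[
 \ell=\dim R,\qquad e=\dim\m/\m^2 .
\]

Our first result is an analogue, in Loewy length four, of the theorems of Hoshino and of Huneke, \c{S}ega and Vraciu. It does not require commutativity.

\begin{theorem*}
Let $R$ be self-injective with $\m^4=0$ and $e\geq12$. If $\Ext_R^i(M,M)=0$ for three consecutive positive values of $i$, then $M$ is free.
\end{theorem*}

The second example of \cite{BM} has $e=14$, so three cannot be lowered to two. It is asked there whether $n=3$ works in Conjecture~B, and for these algebras the answer is yes. In particular, $\End_R(R\oplus M)$ has dominant dimension at most four whenever $M$ is not free. Some restriction on $e$ is needed: Schulz \cite{Sch} found a non-free module over a quantum exterior algebra with $e=2$ whose self-extensions vanish in all degrees $i\geq2$. For two different modules over a Gorenstein ring with $\m^4=0$, Jorgensen and \c{S}ega \cite{JS} showed that Ext can have arbitrarily long gaps.

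Our main result settles both conjectures for the class of algebras that contains all the examples of \cite{BM}.

\begin{theorem*}
Conjectures A and B hold for the algebras with $\m^4=0$. The integer $n$ is independent of the field, the algebra and the module.
\end{theorem*}

We prove this in Sections~2 and~3. The value of $n$ is explicit except for algebras of bounded length, for which we use compactness arguments.

Our last result places no bound on the Loewy length.

\begin{theorem*}
Conjectures A and B hold with $n=7$ for the algebras with $\ell\leq4e-28$.
\end{theorem*}

By the usual reduction to the Artinian case, the Auslander--Reiten conjecture therefore holds for every equicharacteristic Gorenstein local ring of codimension $c$ and multiplicity at most $4c-28$. The closest earlier results are due to Lyle and Monta\~no \cite{LM}, who proved that conjecture for Cohen--Macaulay rings of multiplicity at most $\frac74c+1$ and for Gorenstein rings of multiplicity at most $c+6$.

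The proofs compare lengths with Betti numbers. This method comes from \cite{HSV}, and the growth estimate \eqref{eq:growth} is of the kind introduced by Lescot \cite{L} and by Gasharov and Peeva \cite{GP}. We do not prove Conjectures~A and~B in general; Section~5 explains where the method stops.

\section{Three consecutive self-extension groups}

The aim of this section is the following result, in which $R$ need not be commutative.

\begin{theorem}\label{thm:three}
Let $R$ be self-injective with $\m^4=0$ and $e\geq12$, and let $s\geq1$. If $\Ext_R^i(M,M)=0$ for $i=s,s+1,s+2$, then $M$ is free.
\end{theorem}

\begin{proof}
Suppose that $M$ is not free. After removing free summands, we may assume that $M$ is nonzero and has no free summand. Steps~1 and~2 apply to any such module over any local self-injective algebra, and Step~3 uses in addition only $\m^4=0$. We shall use them again in later sections.

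\medskip
\noindent
\textbf{Step 1: growth of the Betti numbers.}

Let $F$ be a minimal complete resolution of $M$. This is a doubly infinite exact complex of free modules with $d_j(F_j)\subseteq\m F_{j-1}$ and $\coker d_1=M$. For $j\in\mathbb Z$ put
\[
 M_j=\coker d_{j+1}\cong\operatorname{im}d_j,\qquad
 b_j=\operatorname{rank}F_j\geq1,\qquad
 \rho_j=\frac{b_{j+1}}{b_j},\qquad \sigma_j=\frac1{\rho_j}.
\]
The top of $M_j$ has dimension $b_j$. Its socle is $\soc F_{j-1}$, which has dimension $b_{j-1}$. We have $\dim M_j+\dim M_{j+1}=\ell b_j$, and hence $\ell^{-1}\leq\rho_j\leq\ell$.

If a module $X$ is presented by $g$ generators and $h$ relations with coefficients in $\m$, then
\begin{equation}\label{eq:presentation}
 \dim X/\m^2X\geq(e+1)g-h,
\end{equation}
because the relations span a subspace of dimension at most $h$ in $(\m/\m^2)^g$. Applying this to $M_j$ and $M_{j+1}$ gives
\[
 \ell b_j\geq(e+1)b_j+eb_{j+1}-b_{j+2}.
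\]
The same argument applies to the complete resolution $\Hom_R(F,R)$, in which the ranks occur in reverse order. Thus
\begin{equation}\label{eq:growth}
 \rho_{j+1}\geq e-\frac{\ell-e-1}{\rho_j},\qquad
 \sigma_{j-1}\geq e-\frac{\ell-e-1}{\sigma_j}.
\end{equation}

\medskip
\noindent
\textbf{Step 2: an inequality from two vanishing groups.}

The cocycles of degree $i$ in $\Hom_R(F,M_j)$ form the space $\Hom_R(M_i,M_j)$. The cohomology in degree $i$ is the Tate cohomology group $\tExt^{i-j}_R(M,M)$, which equals $\Ext_R^{i-j}(M,M)$ for $i>j$.

Let $i,k$ be integers with
\begin{equation}\label{eq:two-vanish}
 \tExt_R^{i-k}(M,M)=\tExt_R^{i-k-1}(M,M)=0.
\end{equation}
For $c\in\{k,k+1\}$ the complex $\Hom_R(F,M_{c+1})$ is then exact in degree $i+1$, so
\[
 b_i\dim M_{c+1}=\dim\Hom_R(M_i,M_{c+1})+\dim\Hom_R(M_{i+1},M_{c+1}).
\]
Adding these two equations, we obtain
\begin{equation}\label{eq:four}
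 \ell b_ib_{k+1}=\sum_{a=i}^{i+1}\sum_{c=k}^{k+1}\dim\Hom_R(M_a,M_{c+1}).
\end{equation}
The maps from the top of $M_a$ to the socle of $M_{c+1}$ form a space of dimension $b_ab_c$. Therefore \eqref{eq:two-vanish} implies
\begin{equation}\label{eq:upper}
 (1+\rho_i)(1+\sigma_k)\leq\ell.
\end{equation}

\medskip
\noindent
\textbf{Step 3: an inequality from one vanishing group.}

From now on we use $\m^4=0$. Then $\m^2$ is contained in the annihilator of $\m^2$, which is isomorphic to $\Hom_R(R/\m^2,R)$ and has dimension $e+1$. Hence
\begin{equation}\label{eq:length}
 \ell\leq2e+2.
\end{equation}

Let $i>j$ and assume that $\Ext_R^{i-j}(M,M)=0$. Put $N_a=\m^aM_j/\m^{a+1}M_j$. The differential $\partial$ of $\Hom_R(F,M_j)$ is given by matrices with entries in $\m$, so it induces a complex
\[
 N_0^{b_{i-1}}\longrightarrow N_1^{b_i}\longrightarrow N_2^{b_{i+1}}.
\]
This complex is exact in the middle. Indeed, $\m^3M_j=0$, so an element of $(\m M_j)^{b_i}$ whose class is killed by the second map is a cocycle, and hence a coboundary.

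We have $\dim N_0=b_j$, and $\dim N_1\geq eb_j-b_{j+1}$ by \eqref{eq:presentation}. Also $\dim N_2\leq b_{j-1}$, since $N_2\subseteq\soc M_j$. Exactness gives
\[
 (eb_j-b_{j+1})b_i\leq b_jb_{i-1}+b_{j-1}b_{i+1},
\]
that is,
\begin{equation}\label{eq:lower}
 e\leq\rho_j+\sigma_{i-1}+\rho_i\sigma_{j-1}.
\end{equation}

\medskip
\noindent
\textbf{Step 4: the contradiction.}

Put $\theta=\sqrt{2e+2}-1$. Since $e\geq12$, we have $2<\theta<(e-1)/2$. By \eqref{eq:growth} and \eqref{eq:length},
\begin{equation}\label{eq:propagate}
 \rho_j\geq2\ \Longrightarrow\ \rho_{j+1}>\theta,\qquad
 \sigma_j\geq2\ \Longrightarrow\ \sigma_{j-1}>\theta.
\end{equation}
Thus $P=\{j\mid\rho_j>\theta\}$ is closed upwards and $Q=\{j\mid\sigma_j>\theta\}$ is closed downwards. Neither set is all of $\mathbb Z$, because $b_j\geq1$ for every $j$.

There are $i\notin P$ and $k\notin Q$ with $i-k=s+1$. This is clear if $P$ is empty. Otherwise take $i=\min P-1$. The pair $(i+1,k)$ satisfies \eqref{eq:two-vanish}, so
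\begin{equation}\label{eq:next}
 (1+\rho_{i+1})(1+\sigma_k)\leq2e+2=(1+\theta)^2,
\end{equation}
and $i+1\in P$ forces $k\notin Q$. Note that \eqref{eq:next} holds in both cases.

Since $k+2\leq i$, we have $k+2\notin P$ and $i-2\notin Q$. By \eqref{eq:propagate}, $\rho_{k+1}<2$ and $\sigma_{i-1}<2$. Write $\rho=\rho_i$ and $\sigma=\sigma_k$. Then \eqref{eq:lower} with $j=k+1$ gives
\[
 \rho\sigma>e-4.
\]

On the other hand, \eqref{eq:growth} and \eqref{eq:length} give $1+\rho_{i+1}\geq(e+1)(1-1/\rho)$. Substituting into \eqref{eq:next}, we get $(\rho-1)(\sigma-1)\leq2$. So one of $\rho,\sigma$ is at most $1+\sqrt2$. Both are at most $\theta$, and hence
\[
 \rho\sigma\leq\rho+\sigma+1\leq\theta+2+\sqrt2.
\]
Together these bounds give $e<\sqrt{2e+2}+5+\sqrt2$, which is false for $e\geq12$.
\end{proof}

\section{A proof of Conjecture B in Loewy length four}

All algebras are commutative from now on. Here we remove the restriction on the embedding dimension.

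\begin{theorem}\label{thm:B}
There is an integer $n$ with the following property. If $R$ is Gorenstein with $\m^4=0$ and $\Ext_R^i(M,M)=0$ for $1\leq i\leq n$, then $M$ is free.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:three}, it is enough to find such an integer for each fixed $e\leq11$.

\medskip
\noindent
\textbf{Step 1: the case $4\leq e\leq11$.}

Suppose that for every $n$ there is a counterexample of embedding dimension $e$. Renumber each complete resolution so that $b_0$ is the smallest rank. All ratios $\rho_j$ lie in the compact interval $[1/24,24]$. After passing to a subsequence of the counterexamples, we may therefore assume that $\rho_j$ converges for every $j$.

We denote the limits again by $\rho_j$ and $\sigma_j=1/\rho_j$. They satisfy \eqref{eq:lower} for all $i>j$, and
\begin{equation}\label{eq:limit-upper}
 (1+\rho_i)(1+\sigma_k)\leq2e+2\qquad\text{whenever }i-k\geq2.
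\end{equation}
The choice of $b_0$ gives $\rho_0\cdots\rho_j\geq1$ and $\sigma_{-1}\cdots\sigma_{-j}\geq1$ for all $j\geq1$. Hence
\[
 \alpha=\limsup_{j\to\infty}\rho_j\geq1,\qquad
 \beta=\limsup_{j\to-\infty}\sigma_j\geq1.
\]

Choose $j_1<j_2<\cdots$ with $\rho_{j_t-1}\to\alpha$. Applying \eqref{eq:lower} with $j=j_t$ and $i=j_{t+1}$ and taking upper limits gives
\[
 e\leq\alpha+\alpha^{-1}+1.
\]
Since $e\geq4$ and $\alpha\geq1$, we get $\alpha>2$. Consequently
\[
 (1+\alpha)^2\geq\alpha(e+1)>2e+2.
\]
Similarly, choose $j_1>j_2>\cdots$ with $\sigma_{j_t}\to\beta$, and apply \eqref{eq:lower} with $j=j_{t+1}$ and $i=j_t$. This gives $e\leq\beta^{-1}+\beta+1$, and so $(1+\beta)^2>2e+2$. Thus $(1+\alpha)(1+\beta)>2e+2$, contradicting \eqref{eq:limit-upper}.

\medskip
\noindent
\textbf{Step 2: the case $e\leq3$.}

We show that $n=2$ suffices, following the lifting strategy of Huneke and Leuschke \cite{HL}. We use three known results.
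\begin{enumerate}
\item Over a local complete intersection, a module $L$ with $\Ext^2(L,L)=0$ has finite projective dimension \cite[Theorem~4.2]{AB}.
\item Let $T$ be a complete local ring, $\mathbf x$ a regular sequence and $M$ a $T/(\mathbf x)$-module with $\Ext^2_{T/(\mathbf x)}(M,M)=0$. Then $M\cong L/\mathbf xL$ for a $T$-module $L$ on which $\mathbf x$ is regular \cite[Proposition~1.7]{ADS}.
\item Let $T$ be a Gorenstein local ring of Krull dimension $d\geq2$, and let $L$ be a maximal Cohen--Macaulay module that is locally free on the punctured spectrum. If $\Ext_T^{d-1}(L,L)=0$, then $L$ is free \cite[Corollary~10]{Ar}.
\end{enumerate}

By (1) we may assume that $R$ is not a complete intersection, so $e=3$. Write $\Pf_{2t}$ for the ideal of Pfaffians of size $2t$. By \cite{BE}, we have $R=K[[z_1,z_2,z_3]]/\Pf_{2m}(A)$ for an alternating matrix $A$ of size $2m+1\geq5$ with entries in the maximal ideal.

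Let $X$ be an alternating matrix of $d=\binom{2m+1}{2}$ new variables, and put
\[
 S=K[[z_1,z_2,z_3,X]]/\Pf_{2m}(A+X).
\]
After a change of coordinates, $A+X$ is a generic alternating matrix. Hence $S$ is Gorenstein of Krull dimension $d$ by \cite{BE}. Since $S/(X)=R$, the variables in $X$ form a regular sequence on $S$.

The ideal $I=\Pf_{2m-2}(A+X)$ has height $10$ in the power series ring \cite{JP}, so $S/I$ has Krull dimension $d-7$. At a prime not containing $I$, the ring $S$ is defined by the three entries of an alternating $3\times3$ matrix, and so it is a complete intersection there.

The ideal $(X)S$ is primary to the maximal ideal. By prime avoidance it has generators $x_1,\ldots,x_d$ such that $S/(I,x_1,\ldots,x_{d-2})$ is Artinian. Then $T=S/(x_1,\ldots,x_{d-2})$ is a Gorenstein ring of Krull dimension two, it is locally a complete intersection on the punctured spectrum, and $R=T/(x_{d-1},x_d)$.

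Assume that $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$. By (2), $M$ lifts to a maximal Cohen--Macaulay $T$-module $L$. We have $\Ext_T^i(L,M)\cong\Ext_R^i(M,M)$, so two applications of Nakayama's lemma give $\Ext_T^i(L,L)=0$ for $i=1,2$. By (1), $L$ is locally free on the punctured spectrum. By (3), $L$ is free, and so is $M$.
\end{proof}

\section{A proof of Conjecture A in Loewy length four}

\begin{theorem}\label{thm:A}
There is an integer $n$ such that every $R$ with $\m^4=0$ and $\Ext_R^i(D(R),R)=0$ for $1\leq i\leq n$ is Gorenstein. If $\ell\geq5^6$, then $n=257$ suffices.
\end{theorem}

The main point is Step~1 below. It uses commutativity to turn the analogue of \eqref{eq:lower} into an equality, which is then excluded by an integrality argument.

\begin{proof}
Put $\omega=D(R)$, and suppose that $R$ is not Gorenstein and that $\Ext_R^i(\omega,R)=0$ for $1\leq i\leq n$. Let $F$ be the minimal free resolution of $\omega$, with ranks $b_j$ and syzygies $\omega_j$, where $\omega_0=\omega$. As before, put $\rho_j=b_{j+1}/b_j$. The number $r=b_0=\dim\soc R$ is at least two, and $1\leq b_j\leq\ell^{j+1}$. We have $\m^3\omega_j=0$ for $j\geq1$. For $j\geq2$, the socle of $\omega_j$ is $\soc F_{j-1}$, which has dimension $rb_{j-1}$.

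By duality,
\begin{equation}\label{eq:tor}
 \Tor_i^R(\omega,\omega)=0\qquad\text{for }1\leq i\leq n.
\end{equation}
Since $\omega$ is injective, induction on $j$ gives
\begin{equation}\label{eq:ext}
 \Ext_R^i(\omega,\omega_j)=0\qquad\text{for }j<i\leq n.
\end{equation}

\medskip
\noindent
\textbf{Step 1: a bound for the cochains that are almost closed.}

Fix $j\geq2$ and put $C=\Hom_R(F,\omega_j)$, with differential $\partial$. Define
\[
 E_{ij}=\{\varphi\in C^{i-1}\mid\m\,\partial\varphi=0\}\big/\m C^{i-1}.
\]
This makes sense because $\m\,\partial(\m C)\subseteq\m^3C=0$. We claim that
\begin{equation}\label{eq:key}
 b_{i-j-1}\dim E_{ij}\leq\ell^{2j+3}\qquad\text{for }j+2\leq i\leq n.
\end{equation}

Put $p=i-j-1\geq1$. By \eqref{eq:tor}, the sequences
\begin{equation}\label{eq:ses}
 0\longrightarrow\omega_j\otimes\omega_{q+1}\longrightarrow\omega_j\otimes F_q\longrightarrow\omega_j\otimes\omega_q\longrightarrow0
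\end{equation}
are exact for $0\leq q<p$. Let $x\in\soc\omega_j$ and $y\in\omega_p\subseteq\m F_{p-1}$. Then $x\otimes y$ is zero in $\omega_j\otimes F_{p-1}$, and hence already in $\omega_j\otimes\omega_p$.

It follows that $\varphi\otimes y$ is a cocycle of
\[
 C\otimes\omega_p=\Hom_R(F,\omega_j\otimes\omega_p)
\]
whenever $\m\,\partial\varphi=0$ and $y\in\omega_p$. Modulo $\m$, these cocycles span $E_{ij}\otimes_K(\omega_p/\m\omega_p)$, while all coboundaries vanish. Therefore
\[
 b_p\dim E_{ij}\leq\dim\Ext_R^{j+p}(\omega,\omega_j\otimes\omega_p).
\]

By \eqref{eq:ext}, the connecting maps
\[
 \Ext_R^{j+q}(\omega,\omega_j\otimes\omega_q)\longrightarrow\Ext_R^{j+q+1}(\omega,\omega_j\otimes\omega_{q+1})
\]
of \eqref{eq:ses} are surjective for $0\leq q<p$. Hence
\[
 b_p\dim E_{ij}\leq\dim\Ext_R^j(\omega,\omega_j\otimes\omega)\leq b_j\dim(\omega_j\otimes\omega)\leq b_j^2\ell\leq\ell^{2j+3},
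\]
as claimed.

\medskip
\noindent
\textbf{Step 2: an exact relation between the Betti numbers.}

Suppose that $E_{ij}=0$, where $2\leq j<i\leq n$. Let $B^i=\partial C^{i-1}$. The elements of $\soc C^i$ are cocycles, so $\soc C^i\subseteq B^i$ by \eqref{eq:ext}. The preimage of $\soc C^i$ under $\partial$ is $\m C^{i-1}$. This has three consequences.
\begin{enumerate}
\item[(a)] $\dim B^i=b_{i-1}b_j+rb_ib_{j-1}$, since $B^i/\soc C^i\cong C^{i-1}/\m C^{i-1}$.
\item[(b)] $\soc\omega_j=\m^2\omega_j$, since $\soc C^i=\partial(\m C^{i-1})\subseteq\m^2C^i$.
\item[(c)] If $x\in\omega_j$ and $\m^2x=0$, then $x\in\m\omega_j$. Indeed, $\varphi=(x,0,\ldots,0)\in C^{i-1}$ satisfies $\m\,\partial\varphi=0$.
\end{enumerate}

Now let $2\leq j<i<n$, and assume that $E_{ij}$, $E_{i+1,j}$ and $E_{n,j+1}$ are all zero. By (c) for $j+1$, we have $\omega_{j+1}\cap\m^2F_j=\m\omega_{j+1}$. Hence $\dim\omega_j/\m^2\omega_j=(e+1)b_j-b_{j+1}$, and (b) gives
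\[
 \dim\omega_j=(e+1)b_j-b_{j+1}+rb_{j-1}.
\]
Since $C$ is exact in degree $i$, statement (a) gives
\[
 b_i\dim\omega_j=\dim B^i+\dim B^{i+1}=b_j(b_{i-1}+b_i)+rb_{j-1}(b_i+b_{i+1}).
\]
Comparing the two formulas and dividing by $b_ib_j$, we obtain
\begin{equation}\label{eq:exact}
 e=\rho_j+\frac1{\rho_{i-1}}+\frac{r\rho_i}{\rho_{j-1}}.
\end{equation}

\medskip
\noindent
\textbf{Step 3: solving the relation.}

Let $g$ be a strictly increasing integer-valued function on $\{2,3,\ldots\}$ with $g(j)\geq j+2$, and put $u=g(3)$. Assume that
\begin{equation}\label{eq:g}
 n\geq g(u+2)\qquad\text{and}\qquad E_{ij}=0\text{ whenever }g(j)\leq i\leq n.
\end{equation}
We claim that $\rho_1=\cdots=\rho_{u+1}=1$.

By Step~2, equation \eqref{eq:exact} holds for $2\leq j\leq u+1$ and $g(j)\leq i<n$. Taking $i=n-1$ shows that $\rho_j=f(\rho_{j-1})$ for these $j$, where
\[
 f(x)=e-\frac1{\rho_{n-2}}-\frac{r\rho_{n-1}}{x}
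\]
is strictly increasing for $x>0$. So the sequence $\rho_1,\ldots,\rho_{u+1}$ is either constant or strictly monotone.

Subtracting the equations \eqref{eq:exact} for $j=2$ and $j=3$ gives
\[
 \rho_3-\rho_2=r\rho_i\Bigl(\frac1{\rho_1}-\frac1{\rho_2}\Bigr)\qquad\text{for }i=u,u+1.
\]
In the strictly monotone case this forces $\rho_u=\rho_{u+1}$, which is absurd. So the sequence has a constant value $a$, and \eqref{eq:exact} becomes $a+a^{-1}=e-r$. A positive rational number $a$ for which $a+a^{-1}$ is an integer must be $1$. This proves the claim.

\medskip
\noindent
\textbf{Step 4: algebras of length at least $5^6$.}

Let $\ell\geq5^6$ and $n=257$. We first show that
\begin{equation}\label{eq:small}
 r\leq b_1\leq r\sqrt\ell\qquad\text{and}\qquad r\leq2\ell^{2/3}.
\end{equation}
The module $\omega_1$ is not free and has dimension $(r-1)\ell$, so $b_1\geq r$. By \eqref{eq:tor}, there are embeddings $\omega_1\otimes\omega_1\subseteq\omega_1^r$ and $\omega_1\otimes\omega\subseteq\omega^r$. Counting generators gives $b_1^2\leq r^2\ell$ and $b_1\leq\ell$. By \eqref{eq:presentation} we have $\ell\geq(e+1)r-b_1$, so $r\leq2\ell/(e+1)$. Finally, $\ell\leq(e+1)^3$ because $\m^4=0$. This proves \eqref{eq:small}.

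The image of $F_p\otimes\omega_1\to F_{p-1}\otimes\omega_1$ is generated by $b_pb_1$ elements, and its radical lies in $F_{p-1}\otimes\soc\omega_1$. Since $\dim\soc\omega_1\leq r^2$, the image has dimension at most $b_1b_p+r^2b_{p-1}$. For $1\leq p<n$, the complex $F\otimes\omega_1$ is exact in degree $p$, so
\[
 (r-1)\ell b_p\leq b_1(b_p+b_{p+1})+r^2(b_{p-1}+b_p).
\]
Divide by $rb_p\sqrt\ell$ and use \eqref{eq:small}. If $b_{p-1}\leq b_p$, we get
\[
 \rho_p\geq\tfrac12\ell^{1/2}-1-4\ell^{1/6}\geq\ell^{1/3},
\]
where the last inequality holds because $\ell^{1/6}\geq5$. Since $b_0\leq b_1$, induction gives $\rho_p\geq\ell^{1/3}$ for $1\leq p<n$.

Thus $b_{i-j-1}\geq\ell^{(i-j-2)/3}$, and \eqref{eq:key} shows that $E_{ij}=0$ for $7j+12\leq i\leq n$. For $g(j)=7j+12$ we have $u=33$ and $g(u+2)=257$, so \eqref{eq:g} holds. Step~3 gives $\rho_1=1$, contradicting $\rho_1\geq\ell^{1/3}$.

\medskip
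\noindent
\textbf{Step 5: algebras of bounded length.}

It remains to find an integer $n$ for each fixed $\ell<5^6$. Suppose that for every $n$ there is a counterexample of length $\ell$, over some field. Their ultraproduct with respect to a non-principal ultrafilter is an algebra $R$ of dimension $\ell$ over the ultraproduct of the fields.

Being commutative, local with $\m^4=0$, and non-Gorenstein are first-order conditions on the structure constants. So is the vanishing of a given group $\Ext^i_R(D(R),R)$, as the bar resolution shows. Hence $R$ has these properties, and $\Ext_R^i(\omega,R)=0$ for all $i\geq1$.

By \eqref{eq:ext}, we have $\Ext_R^1(\omega_j,\omega_j)=0$ for all $j$. The modules $\omega_j$ are pairwise non-isomorphic. Indeed, if $\omega_i\cong\omega_j$ with $i>j$, then
\[
 \Ext_R^1(\omega_j,\omega_{j+1})\cong\Ext_R^{i+1}(\omega,\omega_{j+1})=0.
\]
This would make $\omega_j$, and hence $\omega$, free.

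In each dimension there are only finitely many modules $X$ with $\Ext_R^1(X,X)=0$, up to isomorphism. Over the algebraic closure their orbits in the module variety are open by Voigt's lemma \cite{G}, and isomorphisms descend by the Noether--Deuring theorem. Therefore $\dim\omega_j\to\infty$, and so $b_j\to\infty$.

By \eqref{eq:key}, for each $j\geq2$ we now have $E_{ij}=0$ for all large $i$. So \eqref{eq:g} can be arranged with $u$ as large as we please. Step~3 then gives $b_j=b_1$ for all $j\geq1$, contradicting $b_j\to\infty$.
\end{proof}

\section{Both conjectures for algebras of small length}

We now drop the assumption $\m^4=0$.

\begin{theorem}\label{thm:small}
Assume that $\ell\leq4e-28$.
\begin{enumerate}
\item If $\Ext_R^i(D(R),R)=0$ for $1\leq i\leq6$, then $R$ is Gorenstein.
\item If $R$ is Gorenstein and $\Ext_R^i(M,M)=0$ for $1\leq i\leq7$, then $M$ is free.
\end{enumerate}
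\end{theorem}

\begin{proof}
Note that $e>7$. The proof of the first inequality in \eqref{eq:growth} applies to the minimal free resolution of any non-free module. If $\rho_j\geq4$, it gives $\rho_{j+1}\geq(e+29)/4$. Since $(e+33)^2/16>4e$, we obtain
\begin{equation}\label{eq:jump}
 \rho_j\geq4\quad\Longrightarrow\quad\rho_{j+1}\geq4\ \text{ and }\ (1+\rho_{j+1})^2>\ell.
\end{equation}

\medskip
\noindent
\textbf{Step 1: proof of (1).}

Suppose that $R$ is not Gorenstein, and let $F$, $b_j$ and $\omega_j$ be as in Section~3. Since $\omega_1$ is not free and has dimension $(b_0-1)\ell$, we have $\rho_0\geq1$.

For $p\in\{0,2\}$, the groups $\Tor^R_{2p+1}(\omega,\omega)$ and $\Tor^R_{2p+2}(\omega,\omega)$ vanish. So $F_p\otimes F_p$ is filtered by the four modules $\omega_a\otimes\omega_c$ with $a,c\in\{p,p+1\}$. Such a module is presented by $b_ab_c$ generators and $b_ab_c(\rho_a+\rho_c)$ relations with coefficients in $\m$.

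Take $p=0$. If $\rho_0$ and $\rho_1$ were both less than $4$, then \eqref{eq:presentation} would give
\[
 \ell>(1+\rho_0)^2(e-7)\geq4e-28.
\]
So one of them is at least $4$, and $(1+\rho_2)^2>\ell$ by \eqref{eq:jump}. But counting generators for $p=2$ gives $\ell\geq(1+\rho_2)^2$, a contradiction.

\medskip
\noindent
\textbf{Step 2: proof of (2).}

Suppose that $M$ is nonzero without free summands, and use the notation of Section~1. By \eqref{eq:jump} and its analogue for $\sigma$, the set $P=\{j\mid\rho_j\geq4\}$ is closed upwards and $Q=\{j\mid\sigma_j\geq4\}$ is closed downwards. They are disjoint, and neither is all of $\mathbb Z$.

If both are non-empty, then \eqref{eq:upper} fails for $i=\min P+1$ and $k=\max Q-1$. Since \eqref{eq:two-vanish} holds for $2\leq i-k\leq7$, this forces $\min P-\max Q\geq6$. In every case there are thus five consecutive integers $m-2,\ldots,m+2$ outside $P\cup Q$.

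Label $\{m-1,m+1\}=\{i,k\}$ so that $\rho_i\geq\rho_k$. Then
\[
 (1+\rho_i)(1+\sigma_k)\geq(1+\rho_k)^2/\rho_k\geq4.
\]
The algebra $R$ is symmetric, so $\tExt_R^{-1-t}(M,M)$ is dual to $\tExt_R^t(M,M)$. Hence \eqref{eq:two-vanish} holds for both $i-k=2$ and $i-k=-2$, and we may use \eqref{eq:four}.

The space $\Hom_R(M_a,M_{c+1})$ is dual to $M_a\otimes\Hom_R(M_{c+1},R)$. The module $\Hom_R(M_{c+1},R)$ is the cokernel of $\Hom_R(d_c,R)$, so it has $b_c$ generators and $b_{c-1}$ relations. For $a\in\{i,i+1\}$ and $c\in\{k,k+1\}$, inequality \eqref{eq:presentation} therefore gives
\[
 \dim\Hom_R(M_a,M_{c+1})\geq b_ab_c(e+1-\rho_a-\sigma_{c-1})>b_ab_c(e-7).
\]
Now \eqref{eq:four} yields $\ell>(1+\rho_i)(1+\sigma_k)(e-7)\geq4e-28$, a contradiction.
\end{proof}

\section{Two questions}
Theorem~\ref{thm:three} and the example of \cite{BM} show that the best constant in Theorem~\ref{thm:B} is three when $e\geq12$, and two suffices when $e\leq3$. In the remaining cases our proof gives no explicit value.

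\begin{question}
Does Theorem~\ref{thm:B} hold with $n=3$ for $4\leq e\leq11$?
\end{question}

Our arguments for Conjecture~B exclude long stretches of nearly constant Betti numbers by counting lengths. This stops working just beyond the classes considered here. Let $T$ be a Gorenstein algebra of Loewy length three and put $R=T[x,y]/(x^2,y^2)$. Then $\m^5=0$ and $\ell=4e$. The modules $R/(x)$ and $R/(y)$ have the same length and all their Betti numbers equal one, yet $\Ext_R^i(R/(x),R/(y))=0$ for every $i\geq1$. Inequalities such as \eqref{eq:upper} cannot distinguish this pair from a single module without self-extensions.

\begin{question}
Does Conjecture~B hold for Gorenstein algebras with Hilbert function $(1,e,2e-2,e,1)$?
\end{question}

\section*{Statement on the use of AI}
This article was written by an AI system. The proofs use no computer calculations. The optimality of the number three in Theorem~\ref{thm:three} rests on the computer-verified example in \cite{BM}.

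\end{document}
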